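# The deterministic identification capacity of every memoryless channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the deterministic identification capacity of a memoryless channel, on the scale $n\log n$, is exactly half the Minkowski dimension of its set of outputs in the Hellinger metric. This settles the main open problem of Colomer, Deppe, Boche and Winter, for all classical and classical-quantum channels and with no assumption on the alphabets. For finite or finite-dimensional outputs we determine the logarithm of the optimal code size up to $O(n)$, uniformly in the error probability. For finite outputs we give polynomial-time capacity-achieving codes. For smooth classical channels we show that the term of order $n$ depends on the channel only through its dimension and its Fisher volume.

## 1. Introduction

### Setting

A *state* is a probability measure on a measurable space, or a density operator on a separable Hilbert space. A *channel* $W$ assigns a state $W_x$ to each $x$ in an arbitrary set $\mathcal X$. We use operator notation throughout. In the classical case, observables are bounded measurable functions, projectors are indicators, and $\operatorname{Tr}$ is the integral against a measure dominating the states involved. Logarithms are natural.

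For $u\in\mathcal X^n$ put $W_u=W_{u_1}\otimes\dots\otimes W_{u_n}$. A *deterministic identification (DI) code* with errors $(\lambda_1,\lambda_2)$ is a finite set of words $u$, with tests $0\le E_u\le 1$, such that
$$\operatorname{Tr}W_uE_u\ge1-\lambda_1,\qquad \operatorname{Tr}W_vE_u\le\lambda_2\quad(v\ne u).$$
Let $N_W(n,\lambda_1,\lambda_2)$ be the supremum of the sizes of such codes. The DI capacity is
$$\dot C(W)=\inf_{\lambda_1,\lambda_2>0}\ \liminf_{n\to\infty}\frac{\ln N_W(n,\lambda_1,\lambda_2)}{n\ln n}.$$
Classical tests are often required to be indicators. The tests constructed for Theorems 1–3 are indicators; only Theorem 4 uses randomised tests.

The Hellinger distance is $h(\rho,\sigma)=\|\sqrt\rho-\sqrt\sigma\|_2$. A set is *$\delta$-separated* if its pairwise distances are at least $\delta$. Let $P(\delta)\le\infty$ be the largest size of a $\delta$-separated set of outputs $W_x$. The lower and upper Minkowski dimensions $\underline d,\overline d\in[0,\infty]$ are the lower and upper limits of $\ln P(\delta)/\ln(1/\delta)$ as $\delta\to0$.

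### Previous results

Colomer, Deppe, Boche and Winter [1] proved $\underline d/4\le\dot C\le\underline d/2$ for finite output alphabets. They named the exact value as their biggest open question and suggested $\underline d/2$. In [2] they extended both bounds to finite-dimensional quantum outputs, and obtained $\underline d/2$ for pure states.

For the Gaussian channel, the lower bound was raised from $1/4$ to $3/8$ in [3] and to the optimal $1/2$ in [4]; see [6] for noise with memory. In [5] it was shown that $\dot C\ge1/2$ whenever the outputs contain a curve. This settles the Bernoulli, Poisson and similar one-dimensional channels. For general channels the factor of two has remained [9, Theorem 4].

The rate–reliability tradeoff has the same gap [7]. It was closed to leading order for the Gaussian and Bernoulli channels in [4, 5]. Polynomial-time Gaussian codes of rate $1/4$ appear in [8].

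### New results

**Theorem 1 (capacity).** For every channel and all $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,
$$\liminf_{n\to\infty}\frac{\ln N_W(n,\lambda_1,\lambda_2)}{n\ln n}=\frac{\underline d}2,\qquad \limsup_{n\to\infty}\frac{\ln N_W(n,\lambda_1,\lambda_2)}{n\ln n}=\frac{\overline d}2 .$$

This follows from a general statement about product states $\rho_u=\bigotimes_{i=1}^n\rho_{u,i}$. Write
$$H(\rho_u,\rho_v)=\Big(\sum_i h(\rho_{u,i},\rho_{v,i})^2\Big)^{1/2}.$$

**Theorem 2 (every packing contains a code).** Let $n\ge3$. Consider $M$ product states at pairwise $H$-distance at least $r>0$, with at most $q$ distinct states in each position. Put $L=\ln(qn)$ and $J=\lceil\log_2n\rceil$. For every integer $k\ge1$, some subfamily of size at least
$$M^{1-J/k}\,(nL+1)^{-J}$$
is a DI code with both errors at most $6\exp\!\big(-(r/120kL)^2\big)$.

The corresponding result of [1] needs $r$ of order $n^{1/4}$. Here a polylogarithmic $r$ suffices, and the output space plays no role. The code is a subset of the packing, so it inherits any input constraint.

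Call $W$ *doubling with exponent $\kappa$* if, for all $s>0$ and $t\ge1$, every $s$-separated set of outputs in a ball of radius $ts$ has at most $(2t)^\kappa$ elements. Then
$$P(s)\le(2t)^\kappa P(ts).\tag{1}$$
By comparison of volumes, a finite output alphabet $\mathcal Y$ gives $\kappa=2|\mathcal Y|$, and a $D$-dimensional quantum output gives $\kappa=2D^2$.

**Theorem 3 (finite block length).** Let $W$ be doubling with exponent $\kappa$. For all $n$ and all $e^{-n}\le\lambda\le1/3$,
$$\left|\frac1n\ln N_W(n,\lambda,\lambda)-\ln P\!\left(\sqrt{\frac{\ln(1/\lambda)}n}\right)\right|\le C_\kappa ,$$
where $C_\kappa$ depends only on $\kappa$.

This determines the rate–reliability function for equal errors up to an additive constant, including for fractal and zero-dimensional output sets. Section 5.3 gives a polynomial-time version of the construction.

Call a classical channel *regular of dimension $d$* if:

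- $\mathcal X\subset\mathbb R^d$ is compact and convex with nonempty interior;
- $W_x=\psi_x^2\,\mu$ for a fixed measure $\mu$, with $\psi_x\ge0$;
- the map $x\mapsto\psi_x\in L^2(\mu)$ is bi-Lipschitz on $\mathcal X$ and $C^1$ in its interior.

Its Fisher information and Fisher volume are
$$I(x)=4\int\nabla\psi_x\nabla\psi_x^{\mathsf T}\,d\mu,\qquad \operatorname{Vol}(W)=\int_{\mathcal X}\sqrt{\det I(x)}\,dx .$$

**Theorem 4 (second order).** Let $W,W'$ be regular of the same dimension. Let $\lambda_1,\lambda_2,\eta>0$ with $\lambda_1+\lambda_2+2\eta<1$. Then
$$\ln N_{W'}(n,\lambda_1+\eta,\lambda_2+\eta)\ \ge\ \ln N_W(n,\lambda_1,\lambda_2)+n\ln\frac{\operatorname{Vol}(W')}{\operatorname{Vol}(W)}-o(n).$$

The roles of $W$ and $W'$ can be exchanged. Let $G$ be the unit-variance Gaussian channel with inputs in $[0,1]$. Comparing $W$ with $G^{\otimes d}$ gives, up to an arbitrarily small change in the errors,
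$$\ln N_W(n)=\ln N_G(dn)+n\ln\operatorname{Vol}(W)+o(n).$$
For example, the Bernoulli channel, parametrised by $\arcsin\sqrt p$, has volume $\pi$. The Poisson channel with intensities in $[0,A]$, parametrised by their square roots, has volume $2\sqrt A$.

### Method

Suppose a convex function takes the same value on all words of a cluster. Its gradient at one word then separates that word from all the others at once, and the noise in this test is governed by the radius of the cluster. We cluster at $O(\log n)$ scales and fix one such value at each scale by pigeonholing.

Pigeonholing a convex function is Behrend's idea [10]; it is applied to the entropy, at one scale, in [1]. Using several scales in DI is due to [3, 4], where codewords are placed on nested Euclidean spheres. Our argument needs no Euclidean structure.

## 2. Tools

The affinity $\mathsf A(\rho,\sigma)=\operatorname{Tr}\sqrt\rho\sqrt\sigma=1-h^2/2$ is multiplicative under tensor products. Hence $h\le H$ on product states. We use the following standard inequalities, where $D$ is relative entropy:
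$$\tfrac12h^2\le\tfrac12\|\rho-\sigma\|_1\le\sqrt{1-\mathsf A^2}\le h,\qquad D(\rho\|\sigma)\ge-2\ln\mathsf A\ge h^2.\tag{2}$$
They follow from the Powers–Størmer and Fuchs–van de Graaf inequalities and the monotonicity of Rényi divergences in the order.

For a bounded observable $T$ we have $\operatorname{Tr}\rho T^2=\|T\sqrt\rho\|_2^2$, and
$$\|T\sqrt\rho\|_2\le\|T\sqrt\sigma\|_2+\|T\|\,h(\rho,\sigma),\tag{3}$$
$$|\operatorname{Tr}(\rho-\sigma)T|\le h(\rho,\sigma)\big(\|T\sqrt\rho\|_2+\|T\sqrt\sigma\|_2\big).\tag{4}$$
For (4), write $\rho-\sigma=\sqrt\rho\,Y+Y\sqrt\sigma$ with $Y=\sqrt\rho-\sqrt\sigma$ and use Cauchy–Schwarz.

**Lemma 5 (one test).** Fix a product state $\rho_u$, observables $T_1,\dots,T_n$ of norm at most $B$, and $g,V>0$ with $\sum_i\operatorname{Tr}\rho_{u,i}T_i^2\le V$. Put $\varepsilon=\exp\big(-g^2/(32V+6Bg)\big)$. There is a projector $\Pi$ with $\operatorname{Tr}\rho_u\Pi\le\varepsilon$, such that $\operatorname{Tr}\rho_v\Pi\ge1-\varepsilon$ for every product state $\rho_v$ satisfying
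$$\sum_i\operatorname{Tr}\rho_{v,i}T_i^2\le V,\qquad\sum_i\operatorname{Tr}(\rho_{u,i}-\rho_{v,i})T_i\ge g/2 .$$

*Proof.* Measure $T_i$ in position $i$. Let $\Pi$ be the event that the sum of the outcomes is less than $\sum_i\operatorname{Tr}\rho_{u,i}T_i-g/4$. Under a product state the outcomes are independent and lie within $2B$ of their means. Apply Bernstein's inequality with deviation $g/4$. ∎

The next lemma combines tests that need not commute, as in the quantum OR bound [11].

**Lemma 6 (combining tests).** Let $x>0$, and let $\Pi_0,\dots,\Pi_{J-1}$ be projectors with $\operatorname{Tr}\rho\Pi_j\le e^{-(j+1)x}$. There is a projector $E$ with $\operatorname{Tr}\rho E\ge1-6e^{-x/2}$, such that $\operatorname{Tr}\sigma E\le6e^{-x/2}$ whenever $\operatorname{Tr}\sigma\Pi_j\ge1-e^{-x}$ for some $j$.

*Proof.* We may assume $\varepsilon:=2e^{-x}<1$. Then $\sum_j\operatorname{Tr}\rho\Pi_j\le\varepsilon$. Let $E$ be the spectral projector of $\sum_j\Pi_j$ for $[0,\sqrt\varepsilon)$. Markov's inequality gives $\operatorname{Tr}\rho(1-E)\le\sqrt\varepsilon$. Also $\|E\Pi_j\|^2=\|E\Pi_jE\|\le\sqrt\varepsilon$, so
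$$\|E\sqrt\sigma\|_2\le\|E\Pi_j\|+\|(1-\Pi_j)\sqrt\sigma\|_2\le2\varepsilon^{1/4}.$$
Finally, $4\sqrt\varepsilon\le6e^{-x/2}$. ∎

We cluster by the standard ball-growing argument [12].

**Lemma 7 (clustering).** Let $s>0$ and let $k\ge1$ be an integer. Suppose every closed ball of radius $ks$ in a finite metric space has at most $m$ points. Then one can keep at least a fraction $m^{-1/k}$ of the points and partition them into clusters, each within distance $ks$ of a centre, with different clusters more than $s$ apart.

*Proof.* Pick a remaining point $c$, and let $B_l$ be the set of remaining points within distance $ls$ of $c$. Since $|B_0|=1$ and $|B_k|\le m$, some $l<k$ has $|B_{l+1}|\le m^{1/k}|B_l|$. Make $B_l$ a cluster, remove all of $B_{l+1}$ from the remaining points, and repeat. ∎

## 3. Proof of Theorem 2

**Lemma 8.** Let $\alpha,\beta$ be invertible finite-dimensional states with $e^{-L}\beta\le\alpha\le e^L\beta$, where $L\ge1$. Then $T=\ln\alpha-\ln\beta$ satisfies $\|T\|\le L$ and
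$$\|T\sqrt\alpha\|_2\le4L\,h(\alpha,\beta)+2Le^{-L/2}.$$

*Proof.* The norm bound follows from operator monotonicity of the logarithm.

Let $\alpha_a,\beta_b$ be the eigenvalues and $w_{ab}$ the squared overlaps of the eigenvectors. Let the random variable $Z$ equal $\alpha_a/\beta_b$ with probability $w_{ab}\alpha_a$. Then
$$\|T\sqrt\alpha\|_2^2=\mathbb E\ln^2Z,\qquad h(\alpha,\beta)^2=\mathbb E(1-Z^{-1/2})^2,\qquad\mathbb EZ=\operatorname{Tr}\alpha\beta^{-1}\alpha\le e^L.$$
The last bound uses $\beta^{-1}\le e^L\alpha^{-1}$.

For $z\le1$ we have $|\ln z|\le2(z^{-1/2}-1)$. For $z\ge1$ we have $\ln z\le(2+\ln z)(1-z^{-1/2})$, because $1-e^{-y}\ge y/(1+y)$ for $y\ge0$. Hence $\ln^2z\le16L^2(1-z^{-1/2})^2$ for $z\le e^{2L}$. For $z>e^{2L}$ the function $\ln^2z/z$ is decreasing, so $\ln^2z\le4L^2e^{-2L}z$. Therefore $\mathbb E\ln^2Z\le16L^2h^2+4L^2e^{-L}$. ∎

We now prove the theorem. Its error bound is vacuous unless $r\ge120$, which we assume.

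**Step 1: finite dimension.** Each position contains finitely many states. We can pass them through a channel with finite-dimensional output that preserves their Hellinger distances up to a factor $0.95$. Classically, take a sufficiently fine finite partition. For operators, use $\rho\mapsto Q\rho Q\oplus\operatorname{Tr}\rho(1-Q)$ with a sufficiently large finite-rank projector $Q$, and apply (2). Tests pull back through these channels. So assume finite dimension and separation $r'=0.95r$.

**Step 2: smoothing.** Let $\sigma_i$ be the average of the distinct states in position $i$, and restrict to its support. Put
$$\tilde\rho_{u,i}=(1-\tfrac1n)\rho_{u,i}+\tfrac1n\sigma_i .$$
Then $\sigma_i/n\le\tilde\rho_{u,i}\le q\sigma_i$. So Lemma 8 applies, with $L=\ln(qn)$, to any two smoothed states in the same position. By (2), $H(\rho_u,\tilde\rho_u)\le\sqrt2$.

**Step 3: clusters.** Put $s_j=2^jr'$. The clusters of level $0$ are the single words. For $j=1,\dots,J$ in turn, apply Lemma 7 to the surviving words, with metric $H$, $s=s_j$ and $m=M$. This gives the clusters of level $j$. At least $M^{1-J/k}$ words survive. There is only one cluster of level $J$, since $s_J>\sqrt{2n}$.

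**Step 4: pigeonholing.** For a survivor $u$ and $0\le j<J$, let $c$ be the centre of its cluster of level $j+1$. Define
$$\Phi_j(u)=\sum_iD(\tilde\rho_{u,i}\|\tilde\rho_{c,i})\in[0,nL].$$
Keep a largest set of survivors on which every $\lfloor\Phi_j\rfloor$ is constant. This is our code, and it has the claimed size.

**Step 5: tests.** Fix a codeword $u$ and a level $j<J$, with $c$ as above. Call a codeword $v$ a *$j$-rival* of $u$ if it shares $u$'s cluster at level $j+1$ but not at level $j$. Every codeword $v\ne u$ is a $j$-rival for some $j$. A $j$-rival has $H(\rho_u,\rho_v)\ge s_j$, and both words lie within $R=2ks_j$ of $c$.

Put $T_i=(1-\frac1n)(\ln\tilde\rho_{u,i}-\ln\tilde\rho_{c,i})$. These observables do not depend on $v$. Expanding the relative entropies gives the identity
$$\sum_i\operatorname{Tr}(\rho_{u,i}-\rho_{v,i})T_i=\Phi_j(u)-\Phi_j(v)+\sum_iD(\tilde\rho_{v,i}\|\tilde\rho_{u,i})$$
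for every $j$-rival $v$. By (2), the right side is at least $-1+(s_j-2\sqrt2)^2\ge s_j^2/2$.

For $w\in\{u,v\}$, Lemma 8 and (3) give
$$\|T_i\sqrt{\rho_{w,i}}\|_2\le L\big(4h(\tilde\rho_{u,i},\tilde\rho_{c,i})+2n^{-1/2}+h(\rho_{w,i},\tilde\rho_{u,i})\big).$$
By Minkowski's inequality,
$$\Big(\sum_i\operatorname{Tr}\rho_{w,i}T_i^2\Big)^{1/2}\le L\big(4(R+2\sqrt2)+2+2R+\sqrt2\big)\le7LR .$$

Apply Lemma 5 with $g=s_j^2$, $B=L$ and $V=49L^2R^2$. It gives one projector separating $u$ from all its $j$-rivals, with errors at most $e^{-4^jx}$, where $x=(r'/80kL)^2$. Lemma 6 combines the levels into a test $E_u$ with errors at most
$$6e^{-x/2}\le6\exp\!\big(-(r/120kL)^2\big).\qquad∎$$

## 4. Proof of Theorem 1

The converse is the covering argument of [1], which does not need finite outputs.

**Lemma 9.** Suppose $\lambda_1+\lambda_2<1$, $0<\delta\le1$ and $e^{-2n\delta^2}>1-(1-\lambda_1-\lambda_2)^2$. Then $N_W(n,\lambda_1,\lambda_2)\le P(\delta/2)^n$.

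*Proof.* If $P(\delta/2)$ is finite, a maximal $\delta/2$-separated set yields a partition of the outputs into at most $P(\delta/2)$ cells of diameter at most $\delta$. Two words in the same product of cells have affinity at least $(1-\delta^2/2)^n\ge e^{-n\delta^2}$. By (2), $\frac12\|W_u-W_v\|_1<1-\lambda_1-\lambda_2$, so they cannot both be codewords. ∎

Take $\delta=c/\sqrt n$ with a small constant $c$. Since $P$ is monotone, the lower and upper limits of $\ln P(c/2\sqrt n)/\ln n$ are $\underline d/2$ and $\overline d/2$. This proves both upper bounds.

For achievability, fix $0<d'<\underline d$ and $0<\gamma<1/4$, and put $\delta=n^{-1/2+\gamma}$. For all large $n$ there is a $\delta$-separated alphabet of size $q=\lceil\delta^{-d'}\rceil$. Greedy selection gives $M\ge2^{-n}q^{(1-\gamma)n}$ words at pairwise Hamming distance at least $\gamma n$. Their $H$-distances are at least $r=\sqrt\gamma\,n^\gamma$.

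Apply Theorem 2 with $k=J^2$. Since $kL=O(\ln^3n)$, the errors tend to zero. The size $N$ of the code satisfies
$$\ln N\ge(1-o(1))(1-\gamma)(\tfrac12-\gamma)\,d'\,n\ln n .$$
Let $\gamma\to0$ and $d'\to\underline d$.

For $0<d'<\overline d$, choose $\delta_m\to0$ with $P(\delta_m)\ge\delta_m^{-d'}$. Run the same argument with $\delta=\delta_m$ and $n=\lceil\delta_m^{-1/(1/2-\gamma)}\rceil$. ∎

## 5. Doubling channels

In this section $W$ is doubling with exponent $\kappa$, and $C$ denotes constants depending only on $\kappa$. To remove the logarithmic losses of Theorem 2, we cluster letters instead of words and replace relative entropy by a quadratic function.

### 5.1 The construction

**Lemma 10.** Let $\mathcal S$ be a set of outputs of diameter at most $ts$, where $t\ge1$. Put $B=36t^4(200t^2)^{2\kappa}$. There are numbers $\phi(\rho)\in[0,Bs^2]$ and observables $T_\rho$ such that, for all $\rho,\sigma\in\mathcal S$,
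$$\|T_\rho\|\le B,\qquad\operatorname{Tr}\sigma T_\rho^2\le B^2s^2,$$
$$\operatorname{Tr}(\rho-\sigma)T_\rho\ge\phi(\rho)-\phi(\sigma)+\tfrac14s^2\,\mathbf 1\{h(\rho,\sigma)\ge s\}.$$

*Proof.* Put $\Delta=ts$. For $\alpha,\beta\in\mathcal S$, let $S=\sqrt\alpha+\sqrt\beta$ and $Y=\sqrt\alpha-\sqrt\beta$, and define
$$F=2\int_0^\infty e^{-\tau S}Ye^{-\tau S}\,d\tau .$$
Classically $F=Y/S$, the robust test statistic of [13]. Since $-S\le Y\le S$, the integral converges weakly and $\|F\|\le1$.

In an eigenbasis of $S$ we have $F_{ab}=2Y_{ab}/(S_a+S_b)$, with $0/0=0$. Hence $FS+SF=2Y$ and $\|FS\|_2\le2\|Y\|_2$. Since $\alpha-\beta=(SY+YS)/2$ and $\sqrt\alpha=(S+Y)/2$, it follows that
$$\operatorname{Tr}(\alpha-\beta)F=h(\alpha,\beta)^2,\qquad\|F\sqrt\alpha\|_2\le\tfrac32\Delta .$$
By (3) and (4), all $\rho,\sigma\in\mathcal S$ satisfy
$$\|F\sqrt\rho\|_2\le3\Delta,\qquad|\operatorname{Tr}(\rho-\sigma)F|\le6\Delta\,h(\rho,\sigma).\tag{5}$$

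Take a maximal $r$-separated subset of $\mathcal S$, where $r=s/(100t)$. Let $F_1,\dots,F_b$ be the observables of its ordered pairs, so $b\le(200t^2)^{2\kappa}$. If $h(\rho,\sigma)\ge s$, choose points of the subset within distance $r$ of $\rho$ and of $\sigma$. Their observable satisfies
$$\operatorname{Tr}(\rho-\sigma)F_l\ge(s-2r)^2-12\Delta r\ge s^2/2.\tag{6}$$

Fix $\rho_0\in\mathcal S$ and define
$$m(\rho)=\big(\operatorname{Tr}(\rho-\rho_0)F_l\big)_{l\le b},\qquad\phi(\rho)=\frac{|m(\rho)|^2}{s^2},\qquad T_\rho=\frac2{s^2}\sum_lm_l(\rho)F_l .$$
By (5), $|m_l|\le6\Delta^2$. This gives $\phi\le36bt^4s^2$, $\|T_\rho\|\le12bt^2$ and $\|T_\rho\sqrt\sigma\|_2\le36bt^3s$. Finally,
$$\operatorname{Tr}(\rho-\sigma)T_\rho=\phi(\rho)-\phi(\sigma)+s^{-2}|m(\rho)-m(\sigma)|^2,$$
and (6) completes the proof. ∎

We measure distances between inputs by the Hellinger distance of their outputs.

**Proposition 11.** Let $K\ge2$ be an integer, let $\delta\ge n^{-1/2}$, and put $\varepsilon_K=C(\ln K)/K$. Consider finitely many nonempty sets of inputs, called *atoms*, of diameter at most $K\delta$ and at mutual distance at least $\delta$. One can

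- keep at least a fraction $e^{-\varepsilon_K}$ of the atoms,
- colour the words of length $n$ over the kept inputs with at most $\exp(\varepsilon_Kn+C\ln^2(Kn))$ colours, and
- assign a projector $E_u$ to every such word $u$,

so that the following holds with $\lambda=6\exp(-n\delta^2/K^C)$. We have $\operatorname{Tr}W_uE_u\ge1-\lambda$. If $v$ has the colour of $u$ but lies in a different product of atoms, then $\operatorname{Tr}W_vE_u\le\lambda$.

*Proof.* Put $J=1+\lceil\log_2n\rceil$ and $s_0=\delta$. For $j\ge1$ put $s_j=2^jK\delta$ and $k_j=Kj^3$.

**Cells.** The cells of level $0$ are the atoms. Choose a representative of each atom. For $j=1,\dots,J$ in turn, apply Lemma 7 to the surviving representatives, with $s=3s_j$, $k=k_j$ and $m=(6k_j2^jK)^\kappa$. The surviving fraction is at least
$$\exp\Big(-\sum_{j\ge1}\frac{\kappa\ln(6k_j2^jK)}{k_j}\Big)\ge e^{-\varepsilon_K}.$$
A cell of level $j$ is the union of the surviving atoms of one cluster. These cells have diameter at most $7k_js_j$ and mutual distance at least $s_j$. There is only one cell of level $J$, since $s_J>\sqrt2$.

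For $j<J$, a cell of level $j+1$ has diameter at most $t_js_j$, where $t_j=14Kk_{j+1}$. So it meets at most $b_j=(2t_j)^\kappa$ cells of level $j$. Number these cells. The *$j$-th digit* of a letter is the number of its level-$j$ cell within its level-$(j+1)$ cell.

**First part of the colour.** For each $j<J$, colour the sequences of $j$-th digits greedily, so that distinct sequences of equal colour differ in more than $n/k_{j+1}$ positions. The number of colours needed is at most the volume of a Hamming ball of that radius, which is at most $(ek_{j+1}b_j)^{n/k_{j+1}}$. The product over $j$ is at most $e^{\varepsilon_Kn}$.

**Second part of the colour.** Apply Lemma 10 to each cell of level $j+1$, with $s=s_j$ and $t=t_j$. Its constant satisfies $B_j\le k_{j+1}^C$. Each letter $x$ receives a number $\phi_j(x)$ and an observable $T_{j,x}$. Put
$$\Phi_j(u)=\sum_i\phi_j(u_i),\qquad g_j=\frac{ns_j^2}{4k_{j+1}} .$$
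Include the integers $\lfloor2\Phi_j(u)/g_j\rfloor$ in the colour. The $j$-th takes at most $8k_{j+1}B_j+1$ values, so together they take at most $\exp(C\ln^2(Kn))$ values.

**Tests.** Let $u,v$ have the same colour and lie in different products of atoms. Let $j$ be the highest level at which their sequences of cells differ. In every position they share a cell of level $j+1$, so their sequences of $j$-th digits are distinct. By the first part of the colour, more than $n/k_{j+1}$ positions have $h(W_{u_i},W_{v_i})\ge s_j$. Lemma 10 and the second part of the colour now give
$$\sum_i\operatorname{Tr}(W_{u_i}-W_{v_i})T_{j,u_i}\ge\Phi_j(u)-\Phi_j(v)+g_j\ge g_j/2 .$$

Apply Lemma 5 with $V=nB_j^2s_j^2$. Its projector depends only on $u$ and $j$, and its error exponent is at least
$$\frac{ns_j^2}{528\,k_{j+1}^2B_j^2}\ \ge\ (j+1)\frac{n\delta^2}{K^C}.$$
Here we used that $s_j^2\ge4^j\delta^2$, whereas $k_{j+1}B_j$ is polynomial in $j$ and $K$. Lemma 6 combines the levels. ∎

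### 5.2 Proof of Theorem 3

Put $\delta_\lambda=\sqrt{\ln(1/\lambda)/n}\in[n^{-1/2},1]$.

For $\lambda\le1/3$ we have $1-(1-2\lambda)^2=4\lambda(1-\lambda)<\lambda^{1/10}$. So Lemma 9 applies with $\delta=\delta_\lambda/5$. With (1), it gives $N_W\le(20^\kappa P(\delta_\lambda))^n$.

For the lower bound, apply Proposition 11 with $K=2$ and $\delta=C'\delta_\lambda$. Take as atoms the single points of a largest $\delta$-separated set. For a large enough constant $C'=C'(\kappa)$ the errors are at most $\lambda$, so every colour class is a DI code. By (1), the largest class has size at least
$$P(\delta)^ne^{-Cn}\ge P(\delta_\lambda)^n(2C')^{-\kappa n}e^{-Cn}.\qquad∎$$

### 5.3 Polynomial-time codes

**Corollary 12.** Every channel with finite output alphabet has DI codes of length $n$ with errors $O(1/n)$ and
$$\ln N\ge n\ln P(n^{-1/2})-O(n\ln\ln n).$$
Given the vectors $\sqrt{W_x}$ of one single-letter packing, construction, encoding and testing take polynomially many arithmetic operations and comparisons.

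*Proof.* Assume the channel is not constant. Use Proposition 11 with $K=\lceil\ln^4n\rceil$ and $\delta^2=K^C(\ln n)/n$. The atoms are the points of a largest $\delta$-separated set, whose size is polynomial in $n$.

Only the greedy colouring is inefficient. To replace it, take a prime $n<p\le2n$. For large $n$ the digits are less than $p$. Colour a digit sequence $(e_i)$ by its Reed–Solomon syndrome
$$\Big(\sum_ie_i\,i^l\bmod p\Big)_{0\le l<\lceil n/K\rceil}.$$
By the Vandermonde determinant, distinct sequences with equal syndromes differ in more than $n/K\ge n/k_{j+1}$ positions. The whole colour now has $O(n/\ln^2n)$ bits.

Let *every* word $u$ over the kept letters be a message. Send $u$ followed by its colour. Send each bit of the colour by $O(\ln n)$ repetitions of one of two fixed inputs with distinct outputs. This takes $O(n/\ln n)$ additional channel uses, and the colour is decoded with error at most $1/n$. The test for $u$ accepts if the decoded colour is that of $u$ and $E_u$ accepts.

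There are at least $P(\delta)^ne^{-O(n)}$ messages. By (1), $\ln P(\delta)\ge\ln P(n^{-1/2})-O(\ln\ln n)$. Since $\ln P(\delta)=O(\ln n)$, making room for the additional channel uses costs only $O(n)$ in $\ln N$. ∎

## 6. Proof of Theorem 4

We show that codes in a product of small cubes can be moved from one channel to another, and then combine such codes by Proposition 11. Regular channels are doubling, and their Fisher information is bounded above and below.

For a finite family of distributions $(Q_\theta)$ and real weights $\nu_\theta$, write $Q_\nu=\sum_\theta\nu_\theta Q_\theta$. Call $\nu$ *normalised* if $\sum_\theta|\nu_\theta|=1$.

**Lemma 13.** Suppose $(Q_\theta)$ is a DI code with errors $(\lambda_1,\lambda_2)$, and $\|Q'_\nu\|_1\ge\|Q_\nu\|_1-2\eta$ for all normalised $\nu$. Then $(Q'_\theta)$ is a DI code with errors $(\lambda_1+\eta,\lambda_2+\eta)$.

*Proof.* The vectors of acceptance probabilities of randomised tests form a compact convex set. By the minimax theorem, a test for $\theta_0$ exists if and only if
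$$\max_EQ_\nu(E)=\tfrac12\big(\|Q_\nu\|_1+2w-1\big)\ge w(1-\lambda_1)-(1-w)\lambda_2$$
for every normalised $\nu$ with $\nu_{\theta_0}=w\ge0$ and all other weights nonpositive. Passing to $Q'$ lowers the left side by at most $\eta$. Adding $\eta$ to both errors lowers the right side by exactly $\eta$. ∎

Fix $a>0$ and put $\Box=[-\frac a{2\sqrt n},\frac a{2\sqrt n}]^d$. The *cube* with centre $z$ is $z+I(z)^{-1/2}\Box$. For centres $z=(z_1,\dots,z_n)$ and $\theta\in\Box^n$, define
$$Q^z_\theta=\bigotimes_iW_{z_i+I(z_i)^{-1/2}\theta_i}.$$
Let $G_\theta$ be the Gaussian distribution on $\mathbb R^{dn}$ with mean $\theta$ and identity covariance.

The next lemma combines Le Cam's local asymptotic normality [14] with Maurey's sampling argument. The sampling makes the conclusion uniform in the number of codewords.

**Lemma 14.** Fix $a$ and a compact subset $\mathcal Z$ of the interior of $\mathcal X$. As $n\to\infty$,
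$$\|Q^z_\nu\|_1-\|G_\nu\|_1\to0,$$
uniformly over $z\in\mathcal Z^n$ and finitely supported normalised $\nu$ on $\Box^n$.

*Proof.* **Scores.** At an interior point $z$, $\nabla\psi_z=0$ almost everywhere on $\{\psi_z=0\}$, because $\psi\ge0$. So $\xi_z=2I(z)^{-1/2}\nabla\psi_z/\psi_z$ has mean zero and identity covariance under $W_z$.

The variables $|\xi_z|^2$ are uniformly integrable over $z\in\mathcal Z$. To see this, let $z_k\to z$ and $b_k\to\infty$, and pass to a subsequence along which $\psi_{z_k}$ and $\nabla\psi_{z_k}$ converge almost everywhere. The functions $|\xi_{z_k}|^2\psi_{z_k}^2$ converge in $L^1(\mu)$ to a function supported on $\{\psi_z>0\}$. On that set, $\mathbf 1\{|\xi_{z_k}|>b_k\}\to0$ almost everywhere. So the tail integrals tend to zero.

**Linearisation.** Let $\zeta_z$ be $\xi_z\mathbf 1\{|\xi_z|\le n^{1/4}\}$ minus its mean. Its covariance is at most the identity, and $\mathbb E|\zeta_z-\xi_z|^2\to0$ uniformly. Uniformly over $z\in\mathcal Z$ and $t\in\Box$, both
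$$\psi_{z+I(z)^{-1/2}t}\qquad\text{and}\qquad\sqrt{1+\langle t,\zeta_z\rangle}\;\psi_z$$
equal $(1+\frac12\langle t,\xi_z\rangle)\psi_z+o(n^{-1/2})$ in $L^2(\mu)$.

By (2) and $h\le H$, we may therefore replace $Q_\theta^z$ by $\Lambda_\theta Q_0^z$ with uniform $L^1$ error $o(1)$, where
$$\Lambda_\theta=\prod_i\big(1+\langle\theta_i,\zeta_{z_i}\rangle\big).$$
Let $\Lambda'_\theta=dG_\theta/dG_0$. Both likelihood ratios have second moment at most $e^{|\theta|^2}\le e^{da^2/4}$.

**Sampling.** Draw $\theta^1,\dots,\theta^m$ independently from $|\nu|$. Let $\nu'$ give each draw the weight $\operatorname{sgn}(\nu_{\theta^l})/m$. By the second-moment bound, the expected $L^1(Q_0^z)$ distance between $\Lambda_\nu$ and $\Lambda_{\nu'}$ is at most $e^{da^2/8}/\sqrt m$. The same holds for $\Lambda'$. So some draw makes the sum of the two errors at most $2e^{da^2/8}/\sqrt m$. It therefore suffices to treat weights $\pm1/m$ on $m$ points, for each fixed $m$.

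**The limit.** The variables $x_i=\langle\theta_i,\zeta_{z_i}\rangle$ are independent, centred and bounded by $O(n^{-1/4})$. The sum $\sum_ix_i^2$ has mean $|\theta|^2+o(1)$ and variance $O(n^{-1/2})$. Hence
$$\ln\Lambda_\theta=\sum_ix_i-\tfrac12|\theta|^2+o_P(1).$$
Given any sequence of choices of $z$, $\theta^1,\dots,\theta^m$ and signs, pass to a subsequence on which the signs are constant and the Gram matrix of the $\theta^l$ converges. By Lindeberg's theorem, the vectors $(\Lambda_{\theta^l})_l$ and $(\Lambda'_{\theta^l})_l$ have the same limit law. Their second moments are bounded, so $\mathbb E|\Lambda_{\nu'}|-\mathbb E|\Lambda'_{\nu'}|\to0$. Since the sequence was arbitrary, the convergence is uniform. ∎

We now prove the theorem. Fix $\varepsilon>0$ and write $\omega=(\sqrt n/a)^d$.

**Counting cubes.** For each fixed $a$ and all large $n$, the following hold, with all centres in fixed compact subsets of the interiors.

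- **(a)** Any fixed compact subset of the interior of $\mathcal X$ is covered by at most $e^\varepsilon\operatorname{Vol}(W)\,\omega$ cubes of $W$.
- **(b)** The input set of $W'$ contains at least $e^{-\varepsilon}\operatorname{Vol}(W')\,\omega$ cubes of $W'$, with mutual $h$-distances at least $c_\varepsilon a/\sqrt n$ and $h$-diameters at most $C_0a/\sqrt n$. The constants $c_\varepsilon,C_0>0$ do not depend on $a$.

To see this, take $\varepsilon'$ small in terms of $\varepsilon$ and $d$. Use finitely many small boxes, near each of which $I(z)^{-1/2}\Box$ lies between the two sets $(1\pm\varepsilon')I_0^{-1/2}\Box$ for a constant matrix $I_0$. For (a), cover the compact set by such boxes with disjoint interiors, and take centres in the lattice $(1-\varepsilon')an^{-1/2}I_0^{-1/2}\mathbb Z^d$. For (b), take disjoint closed boxes carrying almost all the volume, and replace $1-\varepsilon'$ by $1+2\varepsilon'$. Counting lattice points gives Riemann sums for the Fisher volumes.

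**Parameters.** We will apply Proposition 11 to $W'$, with the cubes of (b) as atoms and $\delta=c_\varepsilon a/\sqrt n$. First choose $K\ge C_0/c_\varepsilon$ with $\varepsilon_K\le\varepsilon$. Then fix $a\ge1/c_\varepsilon$ so large that
$$6\exp(-c_\varepsilon^2a^2/K^C)\le\eta/2 .$$

**Extracting a local code.** For large $n$, the points within distance $\tau$ of the boundary of $\mathcal X$ can be covered by $O(\tau(\sqrt n/\eta)^d)$ sets of $h$-diameter at most $\eta/(4\sqrt n)$. Cover the rest of $\mathcal X$ using (a). For a small enough fixed $\tau$, there are at most $e^{2\varepsilon}\operatorname{Vol}(W)\,\omega$ pieces in total.

Take an optimal code for $W$, and keep only the codewords in the product of pieces that contains the most of them. In each position with a boundary piece, replace all letters by one fixed letter of that piece. By (2), this increases the errors by at most $\eta/4$. In particular, the words remain distinct.

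These positions now carry no information, so by Lemma 13 we may replace their letters by a fixed interior point. We obtain a code $(Q^z_\theta)_{\theta\in\Theta}$ with errors $\lambda_i+\eta/4$, where $\Theta\subset\Box^n$ and
$$|\Theta|\ge N_W(n,\lambda_1,\lambda_2)\,\big(e^{2\varepsilon}\operatorname{Vol}(W)\,\omega\big)^{-n}.$$

**Transfer.** Apply Lemma 14 to both channels, and then Lemma 13. For large $n$, the copy of $\Theta$ in any product of cubes from (b) is a code for $W'$ with errors $\lambda_i+\eta/2$.

**Combining the copies.** Place a copy of $\Theta$ in every product of the cubes kept by Proposition 11. Retain the largest colour class of the resulting words. Test a word by the product of its local test and the test of Proposition 11.

The local test rejects the other codewords in the same product of cubes. The second test rejects all remaining codewords. So the errors are at most $\lambda_i+\eta$. The size is at least
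$$|\Theta|\,\big(e^{-2\varepsilon}\operatorname{Vol}(W')\,\omega\big)^ne^{-\varepsilon n-o(n)}\ \ge\ N_W(n,\lambda_1,\lambda_2)\Big(\frac{\operatorname{Vol}(W')}{\operatorname{Vol}(W)}\Big)^ne^{-5\varepsilon n-o(n)} .$$
Since $\varepsilon$ was arbitrary, the theorem follows. ∎

## 7. Consequences and remaining questions

**Additivity.** Theorem 1 answers two further questions of [1]. If $\underline d=\overline d$, then the pessimistic and optimistic capacities, defined by the lower and upper limits, agree. For two such channels the capacity is additive. Indeed, the Hellinger distance of two product states lies between the maximum and the sum of the distances of the two factors, so the dimensions add.

**Quantum channels.** Consider a finite-dimensional quantum channel used with arbitrary product inputs. Let $m$ be the affine dimension of its set of outputs. Its DI capacity is $m/2$, even if the decoder must be *simultaneous*, meaning that all tests derive from one measurement.

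For the upper bound, the square roots of the outputs form a bounded semialgebraic set of dimension $m$. Such a set has covering numbers $O(\delta^{-m})$ [15], so $\overline d\le m$. For the lower bound, an informationally complete measurement maps the convex set of outputs affinely and injectively into a simplex. By (2), the resulting classical channel has dimension at least $m$, and Theorem 1 applies. For example, the noiseless qubit channel has capacity $3/2$.

**What remains open.** Theorem 4 reduces the order-$n$ term of every regular channel to that of the scalar Gaussian channel. Theorem 3 bounds this Gaussian term, but we do not evaluate it. We also do not determine the simultaneous capacity for arbitrary fractal sets of mixed states.
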